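\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Warp Drive on a Moving Brane: Exact Solutions and the Ultimate Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Obousy and Cleaver proposed that a local change in the radius of an extra dimension, tied to the Casimir effect, could carry a spacecraft faster than light. They estimated a speed limit of $10^{32}c$. We give exact solutions of the five dimensional Einstein equations that realize this idea. The missing ingredient is a motion of our brane around the extra dimension, with Lorentz factor $\gamma$. For every $v$ between $c$ and $\gamma c$ we construct a static corridor with a flat interior, in which matter confined to a test brane can travel at any speed below $v$. The only source that violates the null energy condition is the Casimir energy of a wall wrapped on the extra dimension. The four dimensional dominant energy condition and the achronal averaged null energy condition both hold. We prove a lower bound, with optimal constant, on the energy per unit length, and show that $\gamma c$ is the sharp speed limit for static corridors. For a brane at rest the limit is $c$, and for our own universe gravitational wave data require $\gamma-1\le 7\times10^{-16}$.
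\end{abstract}

\maketitle

\section{Introduction}

In 1994 Alcubierre [2] found a metric in which a spacecraft stays inside its own light cone and yet outruns light sent through undisturbed space. Obousy and Cleaver [20] asked what could produce such a metric. They identified the Casimir energy of an extra dimension of radius $R$ with the cosmological constant, and argued that a civilization able to shrink $R$ locally could build a warp drive. Their scaling estimates gave an energy of $10^{45}\,$J for a small craft and a maximum speed of $10^{32}c$. They did not solve the field equations for the drive, and they set the energy conditions aside. A way of changing $R$ was later discussed in [21].

The energy conditions are the main obstacle. Under various hypotheses, superluminal travel in general relativity requires a violation of the null energy condition (NEC) [22], [25], [10], [23]. Proposals that claim otherwise are examined in [4], and a membrane model is put forward in [15]. The positive energy shells of [5], [9] are subluminal. Recent work makes the cost precise. The least negative energy of a zero expansion drive is found in [6]. The static corridors of Lobo [19] give an exact time advance, but violate the averaged NEC on an achronal light ray.

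A separate line of work concerns branes that move around a compact dimension [13]. Greene, Kabat, Levin and Menon [12] showed that observers on such a brane see \textit{bulk} signals travel at $\gamma c$. In their flat geometry, light and spacecraft on the brane remain limited to $c$. It is also known that the speed of light on a test brane depends on the surrounding bulk geometry [17], [3].

In this paper we join these ideas. On a moving brane, shrinking the extra dimension opens the light cones of the brane itself, and Casimir energy supplies the stress needed to shrink it. This gives an exact warp drive for ordinary brane matter whose four dimensional source obeys the dominant energy condition (DEC). To our knowledge no earlier solution does this. Like the tubes of [18] and [19], our drive is a route prepared in advance.

Sections II and III collect the required physics. Section IV constructs the drive and Section V gives a finite version. The last sections replace the two estimates of [20] by sharp bounds on the energy and the speed.

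\section{Kaluza Klein Models with a Moving Brane}

We set $c=\hbar=1$ and take one extra dimension, $y\sim y+2\pi R_0$. A metric that is independent of $y$ and has no Kaluza Klein vector can be written
\begin{equation}
ds^2=e^{-\sigma}g_{\mu\nu}dx^\mu dx^\nu+e^{2\sigma}dy^2 .
\label{kk}
\end{equation}
The local radius is $R=R_0e^\sigma$, and $G=G_5/2\pi R_0$ is the four dimensional gravitational constant. Along the large dimensions the five dimensional Einstein equations read
\begin{equation}
G_{\mu\nu}[g]=\frac32\left(\partial_\mu\sigma\,\partial_\nu\sigma-\frac12g_{\mu\nu}(\partial\sigma)^2\right)+8\pi G_5T_{\mu\nu}.
\label{einstein}
\end{equation}
We say that the \textit{four dimensional} DEC holds if $T_{\mu\nu}$ satisfies the DEC. The first term of eqn.~(\ref{einstein}) always does, so the whole source of $g$ then does too. For a diagonal stress tensor with energy density $\epsilon$, the condition is $\epsilon\ge|p_i|$ in the three large directions. It does not restrict the pressure $p_y$.

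Eqn.~(\ref{einstein}) shows the difficulty with the original proposal. A vacuum energy that depends on $R$ has $T_{\mu\nu}\propto g_{\mu\nu}$, so $g$ obeys the NEC however $R$ is varied. A brane at fixed $y$ has the same light cones as $g$. The theorems of [22], [25], [10] therefore apply to it unchanged.

Now let the brane move, $y=\beta t$, with $0\le\beta<1$ and $\gamma=(1-\beta^2)^{-1/2}$. As in [12] we treat it as a test brane, whose own gravity is neglected. In any static metric of the form (\ref{kk}), with $N^2$ the coefficient of $-dt^2$ in $ds^2$, its normal is proportional to $e^{-2\sigma}\partial_y+\beta N^{-2}\partial_t$. The unit normal has only $t$ and $y$ components, and these depend on neither $t$ nor $y$. Its divergence therefore vanishes. Thus $y=\beta t$ solves the Nambu-Goto equation exactly, and no force is needed to keep the brane moving.

We will mostly consider metrics
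\begin{equation}
ds^2=-N^2dt^2+Z^2dz^2+h_{ij}dx^idx^j+e^{2\sigma}dy^2,
\label{corridor}
\end{equation}
in which all functions depend on two transverse coordinates $x^i$. We call this a \textit{corridor} if, outside a bounded transverse region, $N=Z=1$, $\sigma=0$ and $h$ is flat. Matter on the brane moves in the induced metric
\begin{equation}
ds_b^2=-(N^2-\beta^2e^{2\sigma})dt^2+Z^2dz^2+h_{ij}dx^idx^j .
\label{induced}
\end{equation}
Outside the corridor, clocks on the brane read $\tau=t/\gamma$ and light has speed $1$. Inside, the speed of light $v=|dz/d\tau|$ measured by those clocks is given by
\begin{equation}
v^2=\gamma^2\,\frac{N^2-\beta^2e^{2\sigma}}{Z^2}.
\label{vgen}
\end{equation}
When $N=Z$ this becomes
\begin{equation}
v^2=1+(\gamma^2-1)(1-s^2),\qquad s=\frac{e^\sigma}{N}.
\label{v}
\end{equation}
The interpretation is simple. Light on the brane is carried around the circle, which uses up part of its five dimensional speed. Where the circle is smaller, more of that speed is left for motion along $z$.

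Two forms of the field equations will be needed. If $f=N$, $Z$ or $e^\sigma$ is the scale factor of one of the directions $t,z,y$, the corresponding diagonal mixed Ricci component is $-\mathrm{div}(NZ\nabla\ln f)/NZ$. Here the divergence is taken on the three dimensional cross section $h+e^{2\sigma}dy^2$. Taking differences gives
\begin{align}
\mathrm{div}\big(NZ\,\nabla\ln(N/Z)\big)&=8\pi G_5\,NZ\,(\epsilon+p_z),\label{idz}\\
\mathrm{div}\big(NZ\,\nabla\ln(Ne^{-\sigma})\big)&=8\pi G_5\,NZ\,(\epsilon+p_y).\label{idy}
\end{align}

We also use thin walls. Let $K_i$ be the outward normal derivative of the logarithm of the $i$th scale factor along a wall, let $K=\sum_iK_i$, and let brackets denote the outer value minus the inner value. The junction conditions [16] give the surface stresses
\begin{equation}
8\pi G_5\,\epsilon=[K_t]-[K],\qquad 8\pi G_5\,p_i=[K]-[K_i].
\label{israel}
\end{equation}
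The walls are assumed to interact with brane matter only through gravity.

\section{The Casimir Effect on a Wrapped Wall}

By eqn.~(\ref{idy}), a minimum of $s$ calls for a source with $\epsilon+p_y<0$. The Casimir energy of the extra dimension has this property.

Consider a cylindrical wall that extends along $z$ and wraps both the azimuthal circle, of length $P$, and the extra dimension, of length $L$. Its intrinsic geometry is exactly flat. If it carries $\mathcal N$ periodic massless scalar fields in their vacuum, the method of images gives
\begin{equation}
\langle T_{ab}\rangle=\frac{\mathcal N}{2\pi^2}\sum_{w\ne0}\left(\frac{\eta_{ab}}{|w|^4}-\frac{4w_aw_b}{|w|^6}\right),\qquad w=mL\,\hat y+nP\,\hat\phi ,
\label{casimir}
\end{equation}
with $m,n$ integers. Define
\begin{equation}
Y=\frac{2\mathcal N}{\pi^2}\sum_{w\neq0}\frac{m^2L^2}{|w|^6},\qquad
Y'=\frac{2\mathcal N}{\pi^2}\sum_{w\neq0}\frac{n^2P^2}{|w|^6}.
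\end{equation}
The Casimir stresses are then
\begin{equation}
\epsilon^C=-p_z^C=-\frac{Y+Y'}{4},\qquad \epsilon^C+p_y^C=-Y,\qquad \epsilon^C+p_\phi^C=-Y'.
\label{cstress}
\end{equation}

The terms with $n=0$ give $Y\ge 2\pi^2\mathcal N/45L^4$, and this is the limiting value for $P\gg L$. In $Y'$ we bound the sum over $m$ by its $m=0$ term plus the integral over $m$. This yields
\begin{equation}
\frac{Y'}{Y}\le\left(\frac LP\right)^4+\frac{3\pi\zeta(3)}{8\zeta(4)}\left(\frac LP\right)^3<\frac14
\qquad\text{for }P\ge2L .
\label{ratio}
\end{equation}

The wall will carry classical matter as well. Any stress $(\epsilon,p_z,p_\phi,p_y)$ with $p_z=-\epsilon$ can be written
\begin{equation}
-\frac{p_\phi+p_y}{2}(1,-1,-1,-1)+\frac{\epsilon+p_\phi}{2}(1,-1,1,-1)+\frac{\epsilon+p_y}{2}(1,-1,-1,1).
\label{decomp}
\end{equation}
The three terms describe a wall tension and two classical scalar fields with constant gradients around $\phi$ and $y$. When the three coefficients are nonnegative, the sum obeys the five dimensional DEC.

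\section{Warp Drives}

We now construct the drive. It resembles a coaxial capacitor, with a flat cabin inside an inner wall, a vacuum gap, and flat space beyond an outer wall.

Given $\beta>0$ and $1<v<\gamma$, fix $s\in(0,1)$ by eqn.~(\ref{v}). Choose a cabin radius $a_1$ and two parameters with
\begin{equation}
0<u\le\tfrac12,\qquad 3u^2\le b\le3u .
\end{equation}
Then set
\begin{equation}
k=1+u+4u^2,\qquad \xi_1=s^{1/3u},\qquad a_2=a_1\xi_1^{\,u^2-1},\qquad B=k\,a_2\,s^{-u}.
\end{equation}
In the gap $\xi_1\le\xi\le1$ the metric is
\begin{equation}
ds^2=\xi^{2(u^2-u)}(-dt^2+dz^2)+B^2\xi^{4u^2}d\xi^2+a_2^2\,\xi^{2(1-u^2)}d\phi^2+\xi^{2(u^2+2u)}dy^2 .
\label{gap}
\end{equation}
In terms of proper radial distance this is a Kasner metric with exponents
\begin{equation}
\frac{(u^2-u,\;u^2-u,\;1-u^2,\;u^2+2u)}{1+2u^2}.
\end{equation}
Their sum and the sum of their squares both equal $1$, so the gap is Ricci flat.

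The cabin and the exterior are
\begin{align}
ds^2&=\xi_1^{2(u^2-u)}(-dt^2+dz^2)+d\rho^2+\rho^2d\phi^2+\xi_1^{2(u^2+2u)}dy^2, &&\rho\le a_1,\\
ds^2&=-dt^2+dz^2+d\rho^2+\kappa^2\rho^2d\phi^2+dy^2, &&\kappa\rho\ge a_2,
\end{align}
where
\begin{equation}
\kappa=s^u\,\frac{1+u+u^2-b}{k}.
\label{kappa}
\end{equation}
Since $1+u+u^2-b\ge(1-u)^2$, we have $0<\kappa<1$. The exterior is a flat cone, as around a cosmic string of positive mass. The induced metrics agree at both walls. In the gap $e^\sigma/N=\xi^{3u}\le1$, so the brane is timelike everywhere. In the cabin $e^\sigma/N=s$, so the speed of light there is the chosen $v$.

To find the sources, put $X=B\xi^{1+2u^2}$. In the gap,
\begin{equation}
(K_t,K_z,K_\phi,K_y)=\frac{1}{X}(u^2-u,\;u^2-u,\;1-u^2,\;u^2+2u).
\end{equation}
At the inner wall $X_1=ka_1$, and the only nonzero curvature on the cabin side is $K_\phi=k/X_1$. At the outer wall $X_2=B$, and the only one on the exterior side is $K_\phi=(1+u+u^2-b)/X_2$. Eqn.~(\ref{israel}) gives
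\begin{align}
\text{inner wall:}\quad(\epsilon,p_z,p_\phi,p_y)&=\frac{(3u^2,\;-3u^2,\;3u^2,\;-3u-3u^2)}{8\pi G_5X_1},\label{inner}\\
\text{outer wall:}\quad(\epsilon,p_z,p_\phi,p_y)&=\frac{(b,\;-b,\;-3u^2,\;3u-b)}{8\pi G_5X_2}.\label{outer}
\end{align}
Both walls have positive energy density and obey the four dimensional DEC. For $b\ge3u/2$ the outer wall also obeys the five dimensional DEC, and can be taken to be classical matter.

The inner wall has $\epsilon+p_y=-Q$, where $Q=3u/8\pi G_5X_1$. We supply this with the fields of Section III, for which $P=2\pi a_1$ and $L=2\pi R_0\,s^{(u+2)/3}$. Subtracting eqn.~(\ref{cstress}) from eqn.~(\ref{inner}) leaves a classical remainder with $p_z=-\epsilon$ and
\begin{equation}
\epsilon+p_\phi=2uQ+Y',\qquad \epsilon+p_y=Y-Q,\qquad -(p_\phi+p_y)=Q-\frac{Y+Y'}{2}.
\end{equation}
By eqn.~(\ref{ratio}), all three coefficients in eqn.~(\ref{decomp}) are nonnegative if
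\begin{equation}
P\ge2L,\qquad Q\le Y\le\frac85\,Q .
\label{window}
\end{equation}
An integer $\mathcal N$ in this window exists whenever $Q$ is at least $5/3$ of the value of $Y$ for one field. At fixed $u$, $s$ and $a_1/R_0$, the ratio of these two quantities is proportional to $R_0^3/G_5$. The window can therefore always be met by taking $R_0$ large in Planck units. We have shown the following.

\textit{For every $\beta>0$ and every $1<v<\gamma$, and for $R_0$ large enough in Planck units, there is an exact static corridor whose flat cabin has speed of light $v$. Its sources are the Casimir stress (\ref{casimir}) and classical matter obeying the five dimensional DEC. Their sum obeys the four dimensional DEC.}

The time advance is measurable. Take two observers at rest on the brane just outside the corridor, a distance $D$ apart along $z$. Light that stays outside needs a time of at least $D$. A spacecraft can spend a fixed time $\tau_0$ entering and leaving, and coast through the cabin in free fall at any speed $v_s$ with $1<v_s<v$. It arrives after a time $D/v_s+\tau_0$, which is less than $D$ for a long enough trip. The same is true of the return journey. Because $N$ lies between positive constants and the slices of constant $t$ are complete, the spacetime is globally hyperbolic and has no horizons or closed timelike curves.

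The solution also respects the achronal averaged NEC of Graham and Olum [11], for the reason familiar from flat compactifications. A null geodesic with no momentum along $y$ meets only $T_{AB}k^Ak^B\ge0$, by the four dimensional DEC. A geodesic with momentum $q\ne0$ along $y$ has $|dy/d\lambda|=|q|e^{-2\sigma}\ge|q|$, so it goes once around the circle in finite affine parameter. The same segment with $y$ held fixed is timelike and has the same endpoints. Hence no complete geodesic that meets negative null energy is achronal.

There is no conflict with the theorems quoted in the Introduction. They constrain the metric $g$, which obeys eqn.~(\ref{einstein}), while the spacecraft moves in the metric (\ref{induced}).

So far we have taken the vacuum energy of the bulk to vanish. Suppose instead that it is described by a smooth potential $V(\sigma)\ge0$ with $V(0)=V'(0)=0$, as for a stabilized radius. Increase $k$ slightly and take $b$ and $Y$ in the interior of their ranges, so that the inequalities on the walls are strict, apart from the identity $p_z=-\epsilon$. The field equations are ordinary differential equations in the radius. Integrate them from a regular axis to the inner wall, and restart with the values of $K_t$ and $K_y$ above. The radial constraint fixes $K_\phi$, since it is linear in $K_\phi$ with coefficient $2K_t+K_y=3u^2/X_1\ne0$. Stop at the zero of $\sigma$, which is simple, and attach the flat exterior. The wall stresses depend continuously on $Ga_2^2V$. The solution therefore persists, with a slightly curved cabin, when the corridor is narrow enough. For a bulk Casimir energy of order $1/R^4$ the condition is roughly $a_2\ll R^2/l_P$, where $l_P$ is the Planck length.

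\section{A Finite Warp Bubble}

The effect does not depend on infinite length. Outside a sphere of radius $a$ take the static Kaluza Klein vacuum of [14], [24],
\begin{equation}
ds^2=-dt^2+\frac{dr^2}{F}+r^2d\Omega^2+F\,dy^2,\qquad F=1-\frac{r_0}{r},\qquad r_0=a(1-s^2).
\end{equation}
Inside take the flat metric $-dt^2+dr^2+r^2d\Omega^2+s^2dy^2$, where the speed of light is again given by eqn.~(\ref{v}). At the wall $[K_t]=0$, each angular direction has a jump $(s-1)/a$, and $[K_y]=(1-s^2)/2sa$. In units of $1/8\pi G_5a$ the stresses are
\begin{equation}
\epsilon=\frac{(1-s)(3s-1)}{2s},\qquad p=\frac{(1-s)^2}{2s},\qquad p_y=-2(1-s),
\end{equation}
where $p$ is the angular pressure. The four dimensional DEC holds for $s\ge\frac12$.

For $a\gg L$ the Casimir stress of the wall is $(\epsilon,p,p_y)=(-E,E,-3E)$, with $E=\pi^2\mathcal N/90L^4$. Subtracting it leaves a remainder that obeys the five dimensional DEC strictly if, in the same units,
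\begin{equation}
\frac{1-s^2}{8s}<E<\frac{(1-s)(7s-1)}{4s}.
\end{equation}
This window is open for $\frac12\le s<1$. The curvature corrections to the Casimir stress are relatively small when $L/a$ is small, and can be absorbed in the remainder.

The four dimensional metric has $g_{tt}=-F^{1/2}$, so the mass of the bubble is
\begin{equation}
M=\frac{r_0}{4G}=\frac{a}{4G}\,\frac{v^2-1}{\gamma^2-1}>0 .
\label{mass}
\end{equation}
Outside, radial light on the brane has
\begin{equation}
\left(\frac{dr}{d\tau}\right)^2=\gamma^2F(1-\beta^2F)=1+\gamma^2(1-F)\left[\beta^2(1+F)-1\right].
\end{equation}
A signal sent through the center between opposite points at $r=D\gg a$ therefore takes a time
\begin{equation}
\tau=2D-4GM(\gamma^2-2)\ln\frac Da+O(1).
\end{equation}
For $\gamma=1$ this is the usual Shapiro delay. For $\gamma^2>2$ a body of positive mass gives a time \textit{advance}. On slower branes the delay outside this bubble outweighs the gain at large $D$, whereas the corridor works for every $\beta>0$.

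\section{Energy Requirements}

We next find how much energy any corridor must contain. Let $h$ in eqn.~(\ref{corridor}) be a metric on the plane, with no symmetry assumed. Suppose that the corridor lies within a disk $D_2$, and that outside it $h$ is a cone with deficit angle $\delta$. The energy per unit length, in the rest frame of the circle, is $\mu=\delta/8\pi G$. Suppose also that $N$, $Z$ and $\sigma$ are constant on a smaller disk $D_1$, the cabin, where the speed of light is $v>1$.

The geometry will enter only through the capacity
\begin{equation}
C=\min\int|\nabla U|^2,\qquad U=1\text{ on }D_1,\quad U=0\text{ outside }D_2 .
\end{equation}
This is unchanged by conformal rescalings of $h$. For flat concentric disks it equals $2\pi/\ln(a_2/a_1)$.

\textit{If the four dimensional DEC holds, then}
\begin{equation}
\mu\ge\frac{C\,\ell^2}{24\pi G}\quad\textit{for }\ell\le\frac94,\qquad
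\ell=-\frac12\ln\left(1-\frac{v^2-1}{\gamma^2-1}\right).
\label{bound}
\end{equation}
\textit{The constant is optimal for each such $\ell$. For all $\ell$ the bound holds with $1/24$ replaced by $3/80$.}

The range $\ell\le9/4$ includes every speed with $v^2-1\le0.98\,(\gamma^2-1)$. The derivation starts from the Gauss-Bonnet argument used for cosmic strings [8]. Thin walls are allowed, with curvatures and stresses read as measures.

First integrate eqn.~(\ref{idz}) over the cross section. The left side gives zero and the right side is nonnegative, so the source vanishes. Multiplying by $\ln(N/Z)$ and integrating again gives $N=Z$. Hence eqn.~(\ref{v}) applies, $\ell=-\ln s$, and
\begin{equation}
g=e^{2\alpha}(-dt^2+dz^2)+\hat h,\qquad \alpha=\ln N+\frac\sigma2,\qquad \hat h=e^\sigma h .
\end{equation}
The values in the cabin satisfy $\ell=\alpha_c-\frac32\sigma_c$.

All derivatives and integrals below refer to $\hat h$. Let $\mathcal K$ be its Gauss curvature, and let $\hat\epsilon,\hat p_1,\hat p_2$ be the energy density and transverse principal pressures of $8\pi G_5T_{\mu\nu}$ with respect to $g$. The $tt$ component and the transverse trace of eqn.~(\ref{einstein}) are
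\begin{equation}
\mathcal K=\hat\epsilon+\frac34|\nabla\sigma|^2+\Delta\alpha+|\nabla\alpha|^2,\qquad
\frac{\hat p_1+\hat p_2}{2}=\Delta\alpha+2|\nabla\alpha|^2\equiv J .
\end{equation}
The DEC gives $\hat\epsilon\ge|J|$. Put $A=\int|\nabla\alpha|^2$ and $I=\int|J|$. Since $\int\Delta\alpha=0$, we have $\int J=2A$, and so $I\ge2A$. The Gauss-Bonnet theorem and the definition of $C$ give
\begin{equation}
\delta=\int\mathcal K\ge\frac34\sigma_c^2\,C+I+A=\frac{C}{3}(\ell-\alpha_c)^2+I+A .
\label{gb}
\end{equation}

It remains to show that raising $\alpha_c$ does not pay. Let $U$ be the minimizer that defines $C$. It is harmonic between the two disks, and $0\le U\le1$. The function $\alpha-\alpha_cU$ vanishes on both boundaries, so
\begin{equation}
\alpha_cC=\int\nabla U\cdot\nabla\alpha=-\int UJ+2\int U|\nabla\alpha|^2 .
\end{equation}
The negative part of $J$ has integral $(I-2A)/2$. Using this and $I\ge2A$,
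\begin{equation}
\alpha_cC\le\frac I2+A\le\frac23(I+A).
\end{equation}
If $\alpha_c\le0$, eqn.~(\ref{gb}) already gives $\delta\ge C\ell^2/3$. If $\alpha_c>0$ it gives
\begin{equation}
\frac\delta C\ge\frac{\ell^2}{3}+\alpha_c\left(\frac32-\frac{2\ell}{3}\right)+\frac{\alpha_c^2}{3},
\end{equation}
which is at least $\ell^2/3$ for $\ell\le9/4$. This proves eqn.~(\ref{bound}). For general $\ell$ we use $I+A\ge3A\ge3\alpha_c^2C$ instead. Minimizing $(\ell-\alpha_c)^2/3+3\alpha_c^2$ over $\alpha_c$ then gives $\delta\ge\frac3{10}C\ell^2$.

The solutions of Section IV show that the constant cannot be improved. From eqns.~(\ref{gap}) and (\ref{kappa}),
\begin{equation}
C=\frac{6\pi u^2}{k\,(e^{u\ell}-1)},\qquad \delta=2\pi(1-\kappa)=2\pi(u\ell+b)+O(u^2).
\end{equation}
Take $b=3u^2$ and let $u\to0$ at fixed $\ell$. Then $\delta/C\ell^2\to1/3$, as required. If the outer wall must also obey the five dimensional DEC, the choice $b=3u/2$ approaches $1+3/2\ell$ times the bound.

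Some numbers are instructive. The corridor with $u=s=\frac12$ and $b=\frac34$ has $a_2=\sqrt2\,a_1$ and $v^2=1+\frac34(\gamma^2-1)$. With $G$ equal to Newton's constant, its energy is $\mu\approx2\times10^{43}\,$J/m, and it needs
\begin{equation}
\mathcal N\approx1.3\,\frac{R_0^3}{l_P^2\,a_1}
\end{equation}
fields on the inner wall. For a $10\,$m cabin, of order ten fields suffice if $R_0\approx3\times10^{-23}\,$m, although the bulk vacuum energy must then cancel. For the micron sized dimension considered in [20], the bulk Casimir energy is negligible but about $5\times10^{50}$ fields are needed.

By eqn.~(\ref{mass}), a $10\,$m bubble has an energy of $3\times10^{44}\,$J times $(v^2-1)/(\gamma^2-1)$. A fast brane lowers both costs. At fixed $v$, $G$ and geometry, the energy of the bubble falls as $\gamma^{-2}$ and the bound (\ref{bound}) falls as $\gamma^{-4}$.

\section{Ultimate Speed Limit}

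For the speed limit we can enlarge the class of metrics. Consider
\begin{equation}
ds^2=-N^2dt^2+Z^2dz^2+H,
\end{equation}
where $N$ and $Z$ are positive functions on a compact connected three dimensional cross section with metric $H$, and $N=Z=1$ on its boundary. The cross section may have any topology and need not be symmetric around the circle. The brane may have any shape inside the corridor. Speeds are measured by brane clocks at the boundary, which read $\tau=t/\gamma$.

\textit{If $\epsilon+p_z\ge0$, no signal or spacecraft moves along the corridor faster than $\gamma$. If, in addition, the metric has the form (\ref{corridor}) with $\sigma=0$ on the boundary, the brane is $y=\beta t$, and $\epsilon+p_y\ge0$, then nothing on the brane moves along it faster than $1$.}

Eqn.~(\ref{idz}) holds for any $H$. Its right side is nonnegative, so the maximum principle gives $N\le Z$. A related argument was used against asymmetric warping in [7]. Every causal curve, on the brane or in the bulk, then obeys
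\begin{equation}
|dz|\le\frac NZ\,dt\le dt=\gamma\,d\tau .
\end{equation}
For the second statement, the maximum principle applied to eqn.~(\ref{idy}) gives $N\le e^\sigma$. Eqn.~(\ref{vgen}) then yields
\begin{equation}
v^2=\gamma^2\frac{N^2}{Z^2}\left(1-\beta^2\frac{e^{2\sigma}}{N^2}\right)\le\gamma^2(1-\beta^2)=1 .
\end{equation}

The solutions of Section IV approach the first bound as $s\to0$. Restoring units, the supremum of the speeds of static corridors obeying the four dimensional NEC is therefore
\begin{equation}
v_{max}=\gamma c .
\end{equation}
Both ingredients of our drive are necessary. Without the motion of the brane, $v_{max}=c$. Without a source such as Casimir energy, for which $\epsilon+p_y<0$, the second statement applies. The Planck length, which sets the limit in [20], affects only how closely $\gamma c$ can be approached.

The limit can be measured, because $\gamma c$ is also the speed of gravitational waves as seen from the brane. As noted in [12], the neutron star merger GW170817 [1] gives $\gamma-1\le7\times10^{-16}$. If we live on such a brane, then
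\begin{equation}
v_{max}\le(1+7\times10^{-16})\,c .
\end{equation}
This would save at most about a tenth of a microsecond on a trip to the nearest star.

\section{Conclusions}

A local change in the radius of an extra dimension can carry brane matter faster than light, provided that the brane is moving. We have given exact solutions in which Casimir energy maintains the change, while the four dimensional DEC and the achronal averaged NEC hold. The energy estimate of [20] is replaced by the bound (\ref{bound}), and the speed limit of $10^{32}c$ is replaced by $\gamma c$. Both results are sharp for static corridors. The limit is the speed of gravity, which in our universe is extremely close to $c$.

Several questions remain. We have treated our brane as a test brane, and we have not shown that the walls are stable or how they could be assembled. Our drives are also static. A bubble that travels with the spacecraft would disturb the brane as it passed, and describing it will require a solution of the Nambu-Goto equation on a time dependent background.

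\section{Bibliography}

\noindent [1] Abbott, B. P., et al., ``Gravitational Waves and Gamma-Rays from a Binary Neutron Star Merger: GW170817 and GRB 170817A,'' Astrophys. J. Lett. 848, L13 (2017).

\noindent [2] Alcubierre, M., ``The Warp Drive: Hyper-Fast Travel within General Relativity,'' Class. Quant. Grav. 11, L73 (1994).

\noindent [3] Alexander, S. H. S., ``On the Varying Speed of Light in a Brane-Induced FRW Universe,'' arXiv:hep-th/9912037 (1999).

\noindent [4] Barzegar, H., Buchert, T., and Vigneron, Q., ``General Formalism, Classification, and Demystification of the Current Warp-Drive Spacetimes,'' arXiv:2602.16495 (2026).

\noindent [5] Bobrick, A., and Martire, G., ``Introducing Physical Warp Drives,'' Class. Quant. Grav. 38, 105009 (2021).

\noindent [6] Bol\'ivar, N., Vasilev, I., and Abell\'an, G., ``Zero Expansion Is Not Free: The Sharp Minimum of Eulerian Negative Energy in Nat\'ario Warp Drives,'' arXiv:2609.36211 (2026).

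\noindent [7] Cline, J. M., and Valc\'arcel, L., ``Asymmetrically Warped Compactifications and Gravitational Lorentz Violation,'' JHEP 03, 032 (2004).

\noindent [8] Comtet, A., and Gibbons, G. W., ``Bogomol'nyi Bounds for Cosmic Strings,'' Nucl. Phys. B299, 719 (1988).

\noindent [9] Fuchs, J., et al., ``Constant Velocity Physical Warp Drive Solution,'' Class. Quant. Grav. 41, 095013 (2024).

\noindent [10] Gao, S., and Wald, R. M., ``Theorems on Gravitational Time Delay and Related Issues,'' Class. Quant. Grav. 17, 4999 (2000).

\noindent [11] Graham, N., and Olum, K. D., ``Achronal Averaged Null Energy Condition,'' Phys. Rev. D76, 064001 (2007).

\noindent [12] Greene, B., Kabat, D., Levin, J., and Menon, A. S., ``Superluminal Propagation on a Moving Braneworld,'' arXiv:2206.13590 (2022).

\noindent [13] Greene, B., Levin, J., and Parikh, M., ``Brane-World Motion in Compact Dimensions,'' Class. Quant. Grav. 28, 155013 (2011).

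\noindent [14] Gross, D. J., and Perry, M. J., ``Magnetic Monopoles in Kaluza-Klein Theories,'' Nucl. Phys. B226, 29 (1983).

\noindent [15] Huey, G., ``Membrane Models as a Means of Propulsion in General Relativity: Super-Luminal Warp-Drive that Satisfies the Weak Energy Condition,'' arXiv:2311.07193 (2023).

\noindent [16] Israel, W., ``Singular Hypersurfaces and Thin Shells in General Relativity,'' Nuovo Cim. B44, 1 (1966).

\noindent [17] Kiritsis, E., ``Supergravity, D-Brane Probes and Thermal Super Yang-Mills: A Comparison,'' JHEP 10, 010 (1999).

\noindent [18] Krasnikov, S. V., ``Hyperfast Interstellar Travel in General Relativity,'' Phys. Rev. D57, 4760 (1998).

\noindent [19] Lobo, F. S. N., ``Intrinsic Spatial-Strain Shortcuts in General Relativity,'' arXiv:2610.09143 (2026).

\noindent [20] Obousy, R. K., and Cleaver, G., ``Warp Drive: A New Approach,'' arXiv:0712.1649 (2007).

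\noindent [21] Obousy, R., and Saharian, A., ``Casimir Energy and the Possibility of Higher Dimensional Manipulation,'' arXiv:0906.4601 (2009).

\noindent [22] Olum, K. D., ``Superluminal Travel Requires Negative Energies,'' Phys. Rev. Lett. 81, 3567 (1998).

\noindent [23] Santiago, J., Schuster, S., and Visser, M., ``Generic Warp Drives Violate the Null Energy Condition,'' Phys. Rev. D105, 064038 (2022).

\noindent [24] Sorkin, R. D., ``Kaluza-Klein Monopole,'' Phys. Rev. Lett. 51, 87 (1983).

\noindent [25] Visser, M., Bassett, B., and Liberati, S., ``Superluminal Censorship,'' arXiv:gr-qc/9810026 (1998).

\end{document}
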